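\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ad}{\partial_x^{-1}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Decay in the non-homogeneous Goldstein-Taylor equation]
{A short proof of large time convergence in the non-homogeneous
Goldstein-Taylor equation}
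\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goldstein-Taylor equation is a kinetic model with two velocities.
Arnold, Einav, Signorello and W\"ohrer proved that its solutions on the
torus approach equilibrium at an explicit exponential rate, which depends
only on the extreme values of the relaxation function and is sharp when
this function is a constant different from $2$. We give a short proof of
their theorem, with the same entropy, rates and constants. After one
regrouping of the entropy dissipation, the inequality of arithmetic and
geometric means produces a single formula for the rate. All cases of the
theorem, constant or not, follow from it by substitution.
\end{abstract}

\maketitle
{\tiny KEYWORDS. Goldstein-Taylor model, hypocoercivity, exponential decay,
Lyapunov functional}

{\tiny MSC. 82C40, 35B40, 35Q82}

\section{Introduction}\label{sec:intro}

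This note concerns the approach to equilibrium in the Goldstein-Taylor
system
\begin{equation}\label{eq:gt}
\begin{gathered}
\partial_t f_+ +\partial_x f_+=\frac{\sigma(x)}{2}(f_--f_+),\\
\partial_t f_- -\partial_x f_-=\frac{\sigma(x)}{2}(f_+-f_-),\\
f_\pm(\cdot,0)=f_{\pm,0},
\end{gathered}
\end{equation}
where $t>0$ and $x\in\T:=\R/2\pi\Z$. The unknowns $f_\pm(x,t)$ describe
particles travelling with velocity $\pm1$. The relaxation function
$\sigma\in L^\infty(\T)$, which we take to be bounded below by a positive
constant, governs how often they turn around. Mass is conserved, so the
only possible limit of $f_+$ and $f_-$ is the constant
$$
f_\infty:=\frac12(f_{+,0}+f_{-,0})_{\avg},\qquad\text{where}\quad
g_{\avg}:=\frac1{2\pi}\int_0^{2\pi}g(x)\,dx .
$$

The model goes back to Taylor \cite{T22} and Goldstein \cite{G51}. It is
one of the basic examples of hypocoercivity \cite{Villani}: the relaxation
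damps only $f_+-f_-$, and transport is needed to flatten $f_++f_-$. We
briefly recall what is known about the speed of this process.

For constant $\sigma$ the Fourier modes decouple. Exponential decay is
shown in \cite{DMS}, the sharp rate in \cite{AAC}, and the best
multiplicative constant is studied in \cite{AAS}; see also \cite{ADSW}.
For variable $\sigma$, possibly with zeros, polynomial decay was obtained
in \cite{DS09} and exponential decay in \cite{Tr13}. The optimal rate was
characterised in \cite{BS} through the spectrum of the telegrapher's
equation, and \cite{DE} shows that the spectral gap is largest for
$\sigma\equiv2$. Nonlinear relaxation is treated in \cite{Tos}.

The work closest to ours is that of Arnold, Einav, Signorello and W\"ohrer
\cite{AESW}. They introduced a family of entropies $E_\theta$ and obtained
explicit decay estimates for $L^2$ data and variable $\sigma$
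(Theorem~\ref{thm:main} below). Their proof handles constant $\sigma$ by
three computations, one each for $\sigma<2$, $\sigma>2$ and $\sigma=2$.
For variable $\sigma$ it uses weighted Cauchy-Schwarz and Young
inequalities to reach a condition that is quadratic in $\sigma(x)$, along
with two side conditions. These are then resolved by locating the roots of
the quadratic and comparing two auxiliary functions of $\theta$
\cite[Theorems 4.4 and 5.1, Lemma 5.3, Appendix B]{AESW}. We know of no
other proof of the full statement.

We replace all of these steps by one application of the inequality of
arithmetic and geometric means. It shows that, for every $0<\theta<2$, the
entropy $E_\theta$ decays at least at the rate
$$
\operatorname*{ess\,inf}_{x\in\T}
\left(\sigma(x)-\frac{2\abs{\sigma(x)-\theta}}{\sqrt{4-\theta^2}}\right).
$$
The entropy, the choices of $\theta$ and the computation of
$\frac{d}{dt}E_\theta$ are due to \cite{AESW}; we repeat that computation
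so that no result of \cite{AESW} is assumed. Adding a mixed term to the
energy is an older idea, familiar from hypocoercivity \cite{Villani,DMS}
and from damped waves (see \cite{Rauch}, and \cite{Cim} for rates in terms
of bounds on the damping). Our contribution is the form
\eqref{eq:dissipation} of the dissipation and its estimate.

The note is organised in the following way. \S\ref{sec:main} contains the
statements, and \S\ref{sec:pre} two elementary lemmas. The rate above is
established in \S\ref{sec:decay}, and the theorem of \cite{AESW} is read
off from it in \S\ref{sec:cases}. Appendix~\ref{app:lack}, which is not
needed for the proof, shows that in one regime a different $\theta$ gives
a better rate.

\section{The setting and the main results}\label{sec:main}

All functions are real valued. We write $\inner{g,h}:=(gh)_{\avg}$ and
$\norm{g}^2:=\inner{g,g}$, and the squared norm of a pair is the sum of
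the squared norms of its components. In terms of the mass density
$u:=f_++f_-$ and the flux $v:=f_+-f_-$, the system \eqref{eq:gt} reads
\begin{equation}\label{eq:uv}
\partial_tu+\partial_xv=0,\qquad
\partial_tv+\partial_xu=-\sigma(x)v,\qquad
(u,v)|_{t=0}=(u_0,v_0).
\end{equation}
Its generator is a bounded perturbation of free transport, so it has
domain $H^1(\T)^2$ and generates a $C_0$-semigroup on $L^2(\T)^2$
\cite[\S1.2, \S3.1]{Pazy}. Orbits of this semigroup are called mild
solutions. They depend continuously on the data in $L^2$, and for data in
$H^1(\T)^2$ they are classical, i.e.\ $C^1$ in time with values in $L^2$
and continuous with values in $H^1$. The average
$u_{\avg}=(u_0)_{\avg}=2f_\infty$ does not depend on time.

\begin{definition}[\cite{AESW}]
For $g\in L^2(\T)$, let $\ad g\in H^1(\T)$ be the anti-derivative of
$g-g_{\avg}$ that has average zero. For $g,h\in L^2(\T)$ with
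$g_{\avg}=0$, and $\theta>0$, the \emph{entropy} is
$$
E_\theta(g,h):=\norm g^2+\norm h^2-\theta\inner{\ad g,h}.
$$
\end{definition}

Along a solution we abbreviate
$$
E_\theta(t):=E_\theta\big(u(t)-u_{\avg},v(t)\big),\qquad
d(t):=\norm{\binom{f_+(t)}{f_-(t)}-\binom{f_\infty}{f_\infty}}.
$$
The result to be proved is \cite[Theorem 2.2]{AESW}.

\begin{theorem}\label{thm:main}
Every mild solution of \eqref{eq:uv} with $u_0,v_0\in L^2(\T)$ satisfies
the following estimates for all $t\ge0$.
\begin{enumerate}[a)]
\item Let $\sigma>0$ be constant. For $\sigma\ne2$ put
$$
\theta(\sigma):=\min\Big(\sigma,\frac4\sigma\Big),\qquad
\mu(\sigma):=\begin{cases}
\frac\sigma2,&\sigma<2,\\
\frac\sigma2-\sqrt{\frac{\sigma^2}4-1},&\sigma>2.
\end{cases}
$$
Then
$$
E_{\theta(\sigma)}(t)\le E_{\theta(\sigma)}(0)\,e^{-2\mu(\sigma)t},\qquad
d(t)\le\sqrt{\frac{2+\sigma}{\abs{2-\sigma}}}\;d(0)\,e^{-\mu(\sigma)t},
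$$
and the rate $\mu(\sigma)$ is sharp. For $\sigma=2$, $0<\epsilon<1$ and
$\theta_\epsilon:=\frac{2(2-\epsilon^2)}{2+\epsilon^2}$,
$$
E_{\theta_\epsilon}(t)\le E_{\theta_\epsilon}(0)\,e^{-2(1-\epsilon)t},
\qquad
d(t)\le\frac{\sqrt2}{\epsilon}\,d(0)\,e^{-(1-\epsilon)t}.
$$
\item Let $0<\smin:=\inf\sigma<\sup\sigma=:\smax<\infty$. Put
$\theta^*:=\min\big(\smin,\frac4{\smax}\big)$ and
$$
\alpha^*:=\begin{cases}
\dfrac{\smin\big(4+2\sqrt{4-\smin^2}-\smin\smax\big)}
{4+2\sqrt{4-\smin^2}-\smin^2},&\smin<\frac4{\smax},\\[4mm]
\smax-\sqrt{\smax^2-4},&\smin\ge\frac4{\smax}.
\end{cases}
$$
Then
$$
E_{\theta^*}(t)\le E_{\theta^*}(0)\,e^{-\alpha^*t},\qquad
d(t)\le\sqrt{\frac{2+\theta^*}{2-\theta^*}}\;d(0)\,e^{-\alpha^*t/2}.
$$
\end{enumerate}
\end{theorem}

Each of these estimates is an instance of the next one.

\begin{theorem}\label{thm:rate}
Let $0<\theta<2$ and $\kappa:=2/\sqrt{4-\theta^2}$. If $\alpha\in\R$
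satisfies
\begin{equation}\label{eq:alpha}
\alpha\le\sigma(x)-\kappa\abs{\sigma(x)-\theta}
\qquad\text{for a.e. }x\in\T,
\end{equation}
then for every mild solution of \eqref{eq:uv} and all $t\ge0$
\begin{equation}\label{eq:decay}
E_\theta(t)\le E_\theta(0)\,e^{-\alpha t},\qquad
d(t)\le\sqrt{\frac{2+\theta}{2-\theta}}\;d(0)\,e^{-\alpha t/2}.
\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec:pre}

Let $\theta$ and $\kappa$ be as in Theorem~\ref{thm:rate}. The first lemma
consists of Poincar\'e's inequality and the usual equivalence of norms.

\begin{lemma}\label{lem:equiv}
For $g\in L^2(\T)$ we have $\norm{\ad g}\le\norm g$. Along any solution,
\begin{equation}\label{eq:equiv}
(2-\theta)\,d(t)^2\le E_\theta(t)\le(2+\theta)\,d(t)^2.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\ad$ removes the zeroth Fourier coefficient and divides the
$k$-th one by $ik$, so the first claim follows from Parseval's identity.
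Hence $\abs{\inner{\ad g,h}}\le\frac12(\norm g^2+\norm h^2)$. This gives
\eqref{eq:equiv}, because $\norm{u-u_{\avg}}^2+\norm v^2=2d^2$.
\end{proof}

The second lemma is the only other inequality we need.

\begin{lemma}\label{lem:amgm}
For $v,w\in\R$, the number $q:=v^2-\theta vw+w^2$ satisfies
$\abs{v^2-w^2}\le\kappa q$. In particular $q\ge0$.
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means,
\[
q=\frac{2-\theta}4(v+w)^2+\frac{2+\theta}4(v-w)^2
\ge\frac{\sqrt{4-\theta^2}}2\abs{v^2-w^2}.\qedhere
\]
\end{proof}

\section{The decay of the entropy}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:equiv} it suffices to prove the first estimate in
\eqref{eq:decay}. Both of its sides are continuous in the $L^2$ data, so
we may assume that the solution is classical. Subtracting a constant from
$u$, we may also assume $u_{\avg}=0$. Set
$$
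w:=\ad u,\qquad q:=v^2-\theta vw+w^2,\qquad D:=\norm u^2-\norm w^2 .
$$
Then $E_\theta=D+q_{\avg}$, and $D\ge0$ by Lemma~\ref{lem:equiv}.

We have $\partial_xw=u$ and $\partial_tw=-\ad\partial_xv=v_{\avg}-v$.
Thus \eqref{eq:uv} and integration by parts give
\begin{align*}
\frac d{dt}\big(\norm u^2+\norm v^2\big)&=-2\inner{\sigma v,v},\\
\frac d{dt}\inner{w,v}
&=v_{\avg}^2-\norm v^2+\norm u^2-\inner{\sigma v,w},
\end{align*}
and therefore
$$
-\frac d{dt}E_\theta=\theta v_{\avg}^2+\theta\big(\norm u^2-\norm v^2\big)
+\big(\sigma\,(2v^2-\theta vw)\big)_{\avg}.
$$
Substituting $\norm u^2-\norm v^2=D-(v^2-w^2)_{\avg}$ and
$2v^2-\theta vw=q+(v^2-w^2)$, we arrive at
\begin{equation}\label{eq:dissipation}
-\frac d{dt}E_\theta=\theta v_{\avg}^2+\theta D
+\big(\sigma q+(\sigma-\theta)(v^2-w^2)\big)_{\avg}.
\end{equation}
By Lemma~\ref{lem:amgm} and \eqref{eq:alpha}, almost everywhere
$$
\sigma q+(\sigma-\theta)(v^2-w^2)
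\ge\big(\sigma-\kappa\abs{\sigma-\theta}\big)\,q\ge\alpha q .
$$
Since $\kappa\ge1$, condition \eqref{eq:alpha} also gives
$\alpha\le\theta$. Hence
$-\frac d{dt}E_\theta\ge\alpha D+\alpha q_{\avg}=\alpha E_\theta$, and it
remains to integrate in time.
\end{proof}

\section{Constant and $x$-dependent relaxation functions}\label{sec:cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In part a) put $\smin=\smax=\sigma$. If $0<\theta<2$ and
$\theta\le\smin$, then
$\sigma-\kappa\abs{\sigma-\theta}=\theta-(\kappa-1)(\sigma-\theta)$ is
decreasing in $\sigma$. So \eqref{eq:decay} holds with
$$
\alpha=\smax-\kappa(\smax-\theta)=\theta-(\kappa-1)(\smax-\theta).
$$
We insert the three values of $\theta$ that occur in the theorem. The
first two cover part b), and part a) for $\sigma\ne2$. There
$\theta=\min(\smin,4/\smax)$ is less than $2$, since $\smin\le\smax$ and
these two numbers are not both equal to $2$.

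\begin{itemize}
\item $\theta=\smin<4/\smax$. With $s:=\sqrt{4-\theta^2}$ we have
$\kappa-1=\frac{2-s}{s}=\frac{\theta^2}{4+2s-\theta^2}$, so
$$
\alpha=\frac{\theta\,(4+2s-\theta\smax)}{4+2s-\theta^2}=\alpha^*.
$$
For constant $\sigma<2$ this is $\sigma=2\mu(\sigma)$.

\item $\theta=4/\smax\le\smin$. Here $\kappa=\smax/\sqrt{\smax^2-4}$, so
$$
\alpha=\smax-\sqrt{\smax^2-4}=\alpha^*.
$$
For constant $\sigma>2$ this is $2\mu(\sigma)$, and
$\frac{2+\theta}{2-\theta}=\frac{\sigma+2}{\sigma-2}$.

\item $\theta=\theta_\epsilon$ and $\sigma=2$. Here
$\frac{2+\theta}{2-\theta}=\frac2{\epsilon^2}$, so
$$
\alpha=2-2\sqrt{\frac{2-\theta}{2+\theta}}=2-\sqrt2\,\epsilon
\ge2(1-\epsilon).
$$
\end{itemize}
This proves all the estimates. For sharpness, let $\sigma\ne2$ be constant
and let $\lambda$ be a (possibly complex) root of
$\lambda^2-\sigma\lambda+1=0$ with $\Re\lambda=\mu(\sigma)$. Then
$$
u=\Re\big(e^{ix-\lambda t}\big),\qquad
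v=\Re\big(-i\lambda\,e^{ix-\lambda t}\big)
$$
solves \eqref{eq:uv}, and
$d(t)=\frac12\sqrt{1+\abs\lambda^2}\,e^{-\mu(\sigma)t}$. No larger rate is
therefore possible, whatever the multiplicative constant.
\end{proof}

\appendix
\section{Lack of optimality of $\theta^*$}\label{app:lack}

Theorem~\ref{thm:rate} does not require $\theta\le\smin$. As the function
$y\mapsto y-\kappa\abs{y-\theta}$ is concave, every $0<\theta<2$ yields
the rate
$$
\alpha(\theta):=\min\big(\smin-\kappa\abs{\smin-\theta},\;
\smax-\kappa\abs{\smax-\theta}\big).
$$
Suppose that $\smin<\smax$ and $\smin\smax<4$. At $\theta=\theta^*=\smin$
the first entry of the minimum is $\smin$, which exceeds $\alpha^*$. The
second entry equals $\alpha^*$, and its derivative in $\theta$,
$$
\frac{8-2\theta\smax}{(4-\theta^2)^{3/2}},
$$
is positive at that point. Consequently $\alpha(\theta)>\alpha^*$ for all
$\theta$ slightly larger than $\theta^*$. The price is a larger
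multiplicative constant in \eqref{eq:decay}.

For example, take $\smin=1$ and $\smax=3$. Then
$\alpha^*=3-4/\sqrt3\approx0.691$, while $\theta=\frac65$ gives
$\kappa=\frac54$ and $\alpha(\theta)=\frac34$. The constant case
$\sigma\equiv3$ shows that no rate above $3-\sqrt5\approx0.764$ can hold
for all $\sigma$ with values in $[1,3]$.

\begin{remark}
The pair $(\theta,\alpha)=(\frac65,\frac34)$ also meets the criterion of
\cite[Theorem 5.1]{AESW}. The gain is thus within reach of the method of
that paper, where the optimisation is confined to $\theta\le\theta^*$.
\end{remark}

\end{document}
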